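\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmintro}{Theorem}
\newcommand{\GZip}{G\text{-}\mathtt{Zip}}
\newcommand{\GF}{G\text{-}\mathtt{ZipFlag}}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\nfr}{\mathfrak n}
\newcommand{\Sfr}{\mathfrak S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\dt}{\mathrm{det}}
\newcommand{\Ru}{R_{\mathrm u}}
\DeclareMathOperator{\Ha}{Ha}
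\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title{Primitive partial Hasse invariants\\ on the stack of $G$-zips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imai and Koskivirta proved, under two hypotheses on the weight, that partial Hasse invariants are primitive, i.e.\ lie in the socle of an automorphic vector bundle. We show that every codimension one flag stratum is cut out by a primitive form, with no hypothesis. We compute the subbundle generated by an arbitrary Schubert section and deduce a necessary and sufficient condition for its primitiveness. When the Levi subgroup is of type A, as for Siegel and unitary Shimura varieties, we list all primitive partial Hasse invariants in terms of the base $p$ digits of their multiplicity.
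\end{abstract}

\section{Introduction}

Partial Hasse invariants first appeared in the work of Goren and Andreatta--Goren on Hilbert modular varieties (\cite{Gor}, \cite{AG}). Imai--Koskivirta constructed them in \cite{IK} for all Hodge-type Shimura varieties of good reduction, by working on the stack of $G$-zips. These sections have since been used to study weights of mod $p$ automorphic forms (\cite{IK2}) and theta operators (\cite{Ort}). The main result of \cite{IK} says that, under certain assumptions, they lie in the socle of an automorphic vector bundle. To our knowledge it has not been strengthened since. In this paper, we determine exactly when its conclusion holds.

Let $G$ be a connected reductive group over $\FF_q$, where $q=p^e$, and let $\mu$ be a cocharacter of $G$ over $k=\overline{\FF}_q$, with centralizer $L$. Write $I\subset\Delta$ for the simple roots of $L$ and $G$. An $I$-dominant character $\lambda$ gives an induced $L$-representation $V_I(\lambda)$ with simple socle $L_I(\lambda)$, hence vector bundles $\Vcal^L_I(\lambda)\subset\Vcal_I(\lambda)$ on $\GZip^\mu$. Sections of $\Vcal_I^L(\lambda)$ are called \emph{primitive}. Each dominant character $\chi$ gives a Schubert section $\Ha_\chi$ of $\Vcal_I(\lambda_\chi)$, where
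\[
\lambda_\chi=\chi+q\chi^*,\qquad \chi^*:=-w_{0,I}(\sigma^{-1}\chi).
\]
Here $\sigma$ is the Frobenius and $w_{0,I}$ is the longest element of the Weyl group of $L$. The section $\Ha_\chi$ is a (flag) \emph{partial Hasse invariant for $\alpha\in\Delta$ of multiplicity $m$} if $\langle\chi,\alpha^\vee\rangle=m>0$ and $\chi$ is orthogonal to the other simple coroots. By \cite[Theorem 7.2.5]{IK}, it is primitive provided that
\[
\text{(a)}\ \ m<q,\qquad\qquad \text{(b)}\ \ V_I(\chi)\text{ and }V_I(\chi^*)\text{ are simple}.
\]
For a given $\alpha$, there may be no such $\chi$. For example, (b) is an obstruction for odd orthogonal Shimura varieties at $p=2$, and (a) is an obstruction for $\PGL_n$ with $n\geq q$. Our first result has no hypothesis on $G$, $\mu$ or $q$.

\begin{thmintro}[Corollary \ref{cor-exist}]\label{T1}
Every partial Hasse invariant of multiplicity at most $q$ is primitive. Furthermore, every $\alpha\in\Delta$ admits a primitive partial Hasse invariant.
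\end{thmintro}

The bound is optimal for every $q$. In \S\ref{sec-pgl}, we give a stratum whose partial Hasse invariant of smallest multiplicity has multiplicity $q+1$ and is not primitive.

Theorem \ref{T1} follows from a criterion which applies to all Schubert sections. Let $H$ be the simply connected cover of the derived group of $L$. Call a pair $(\lambda,\nu)$ of dominant weights of $H$ \emph{split} if the simple module $L(\lambda+\nu)$ is a direct summand of $L(\lambda)\otimes L(\nu)$. Write the weights of $H$ induced by $\chi$ and $\chi^*$ as $\sum_r p^r\chi_r$ and $\sum_r p^r\chi^*_r$, with $\chi_r$ and $\chi_r^*$ $p$-restricted.

\begin{thmintro}[Theorems \ref{thm-span} and \ref{thm-crit}]\label{T2}
The smallest subrepresentation of $V_I(\lambda_\chi)$ whose vector bundle contains $\Ha_\chi$ is the product $L_I(\chi)\cdot L_I(q\chi^*)$. The section $\Ha_\chi$ is primitive if and only if $(\chi_{r+e},\chi^*_r)$ is split for all $r\geq0$.
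\end{thmintro}

Most of the paper is devoted to making this criterion explicit for partial Hasse invariants. Let $c\geq0$, $t\geq1$ and $1\leq a,b<p$ be integers, and put $a^+=\max(a,b)$. We say that $(a,b)$ is \emph{$(c,t)$-good} in the following two cases.
\begin{itemize}
\item[(G)] One has $a\neq b$ or $p\nmid a+c$, and there is no multiple of $p$ in the interval
\[
\bigl[\,c+a^++1,\ \ c+a+b+\min(t,p-a^+)-1\,\bigr].
\]
\item[(E)] One has $a=b$ and $p\mid a+c$, and none of the integers $\ell+s$ with $1\leq s\leq\tau$ is divisible by $p^{v_p(\ell)+1}$. Here, writing $t=pt_1+t_0$ with $0\leq t_0<p$, we put
\[
\ell=1+\frac{a(a+c-p)}{p},\qquad \tau=at_1+\max(0,a+t_0-p).
\]
\end{itemize}

\begin{thmintro}[Theorem \ref{thm-class}]\label{T3}
Let $f$ be a partial Hasse invariant for $\alpha$ of multiplicity $m=\sum_r m_rp^r$, with $0\leq m_r<p$.
\begin{enumerate}
\item[\upshape(1)] If no connected component of $I$ contains both $\alpha$ and $\sigma^{-1}\alpha$, then $f$ is primitive.
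\item[\upshape(2)] Assume that both lie in a component $\{\alpha_1,\dots,\alpha_{n-1}\}$ of type $\mathrm A_{n-1}$, numbered as usual. Write $\{\alpha,\alpha^*\}=\{\alpha_i,\alpha_j\}$ with $j\leq i$. Then $f$ is primitive if and only if every pair $(m_r,m_{r+e})$ of nonzero digits is $(i-j,\min(j,n-i))$-good.
\end{enumerate}
\end{thmintro}

This is a complete list when $L$ is of type A. For $p=2$, we obtain a complete list in all types. For odd $p$ and a component which is not of type A, Theorem \ref{T2} reduces the question to $(p-1)^2$ pairs of weights, but we do not give a closed formula. All results pass to Hodge-type Shimura varieties, because the map from the special fiber to $\GZip^\mu$ is smooth and surjective (see \cite[\S2.7]{IK}).

We now indicate what we borrow from earlier work. The first part of Theorem \ref{T2} refines the expansion in matrix coefficients of \cite[Proposition 7.2.3]{IK}, using theorems of Smith and Burnside. The reduction to restricted weights is analogous to Gruber's theorem on completely reducible tensor products (\cite[Theorem C]{Gru}; see also \cite[\S4]{Gru2}). Theorem \ref{T3} rests on the classification of the split pairs $(a\omega_i,b\omega_j)$ for $\SL_n$ (Theorem \ref{thm-A}). For $a=b=1$, this is a case of Jantzen's criterion for simple Weyl modules, and tensor products for $n=2,3$ were decomposed in \cite{DH}, \cite{BDM}. We use the description of $L(a\omega_i)$ by skew Howe duality due to Mathieu--Papadopoulo (\cite{MP}). Case (E) comes from an auxiliary action of $\SL_2$. Its construction was suggested by the work of Venkatesh and Kannan on general linear groups in the Verlinde category (\cite{Ven}, \cite{Kan}), although we do not use their theorems. Finally, we work out the symplectic and unitary cases in \S\ref{sec-ex}.

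\section{Preliminaries}

\subsection{Notation}

We follow the conventions of \cite{IK}. Let $(G,P,L,Q,M,\varphi)$ be the zip datum attached to $\mu$. Thus $P$, $Q$ are parabolic subgroups with Levi subgroups $L$, $M$, and $\varphi\colon L\to M$ is the Frobenius isogeny. We do not assume that $P$ is defined over $\FF_q$. One has $\GZip^\mu=[E\backslash G_k]$, where $E\subset P\times Q$ is generated by $\Ru(P)\times\Ru(Q)$ and the pairs $(x,\varphi(x))$ for $x\in L$.

After conjugating $\mu$, fix a Borel pair $(B,T)$ over $\FF_q$ with $B\subset P$. The roots of $B$ are the negative ones. The element $z=\sigma(w_{0,I})w_0$ satisfies ${}^zB\subset Q$ and ${}^zB\cap M=B\cap M$. For $\lambda\in X^*(T)$, one has $\lambda\circ\varphi=q\sigma^{-1}\lambda$. The space $V_I(\lambda)$ consists of the functions $f$ on $L$ with $f(xb)=\lambda(b)^{-1}f(x)$ for $b\in B\cap L$. For subspaces $V\subset V_I(\lambda)$ and $V'\subset V_I(\nu)$, let $V\cdot V'\subset V_I(\lambda+\nu)$ be the span of the products.

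\subsection{Schubert sections}

A section of the vector bundle attached to an $L$-representation $V$ is an $E$-equivariant map $f\colon G_k\to V$. Let $\Span(f)\subset V$ be the span of its values. It is stable by $L$, and it is the smallest subrepresentation whose vector bundle contains $f$. Hence a nonzero section $f$ of $\Vcal_I(\lambda)$ is primitive if and only if $\Span(f)=L_I(\lambda)$.

Let $\chi$ be dominant. Up to a scalar, there is a unique nonzero function $h_\chi$ on $G_k$ such that $h_\chi(bgb'^{-1})=\chi(b)(w_0\chi)(b')^{-1}h_\chi(g)$ for $b,b'\in B$. By \cite[\S3.2, \S5.1]{IK}, the Schubert section $\Ha_\chi\colon G_k\to V_I(\lambda_\chi)$ is given by
\begin{equation}\label{eq-Ha}
\Ha_\chi(g)(x)=h_\chi(x^{-1}g\varphi(x)z),\qquad g\in G_k,\ x\in L.
\end{equation}
On the stack of zip flags $\GF^\mu$, it vanishes to order $\langle\chi,\alpha^\vee\rangle$ along the codimension one stratum indexed by $s_\alpha w_0$. Every flag partial Hasse invariant is a Schubert section (\cite[Proposition 5.1.3]{IK}), so the definition in the introduction covers all of them.

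\subsection{Representation theory}

For a connected reductive group $H$ over $k$ and a dominant weight $\lambda$, let $V(\lambda)$ be the induced module and $L(\lambda)$ its socle, with highest weight vector $v_\lambda$. A \emph{maximal vector} is a nonzero weight vector fixed by the positive root groups. We use the following facts from \cite[Part II]{Jan}.
\begin{itemize}
\item[(R1)] (Smith \cite{Smi}; \S2.11) For any parabolic subgroup $P'$, the space $L(\lambda)^{\Ru(P')}$ is a simple module for a Levi subgroup of $P'$. For a set $J$ of simple roots, the sum of the weight spaces of $L(\lambda)$ with weights in $\lambda-\mathbb NJ$ is the simple module of highest weight $\lambda$ for the Levi subgroup attached to $J$.
\item[(R2)] (Curtis, Steinberg; \S\S3.15--3.17) Let $H$ be semisimple and simply connected, and let $\lambda_0$ be $p$-restricted. Then $L(\lambda_0)$ is simple for the Frobenius kernel $H_1$, and $L(\lambda_0+p\nu)\simeq L(\lambda_0)\otimes L(\nu)^{(1)}$.
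\item[(R3)] (\S14.20) One has $V(\lambda)\cdot V(\nu)=V(\lambda+\nu)$.
\item[(R4)] (Linkage; \S6.13) Let $H=\GL_n$ and let $\lambda$ be a partition. The residue of the box in row $x$ and column $y$ is $y-x\bmod p$. If $L(\nu)$ is a composition factor of $V(\lambda)$, then $\nu$ is a partition with the same multiset of residues as $\lambda$. In particular, $V(\lambda)$ is simple if $\lambda$ is a $p$-core.
\item[(R5)] (A case of Jantzen's criterion; \S8.21) Let $H=\GL_n$ and put $y_l=\lambda_l-l$. Suppose that $V(\lambda)$ is simple and $y_1-y_n\equiv x\pmod p$ with $0<x<p$. Then $x=y_1-y_l$ or $x=y_l-y_n$ for some $l$.
\item[(R6)] (Blocks; \S7.2) Let $H=\SL_2$. If $L(x-1)$ is a composition factor of $V(y-1)$, then $y\equiv\pm x\pmod{2p^{v_p(x)+1}}$.
\end{itemize}
A module generated by a maximal vector of weight $\lambda$ is a quotient of the Weyl module, so its composition factors occur in $V(\lambda)$.

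\section{Split pairs of weights}

\subsection{Definition}

\begin{lemma}\label{lem-split}
For dominant weights $\lambda,\nu$ of $H$, the following are equivalent:
\begin{enumerate}
\item[\upshape(i)] $L(\lambda)\cdot L(\nu)=L(\lambda+\nu)$.
\item[\upshape(ii)] $\Hom_H(L(\lambda)\otimes L(\nu),L(\lambda+\nu))\neq0$.
\item[\upshape(iii)] The submodule of $L(\lambda)\otimes L(\nu)$ generated by $v_\lambda\otimes v_\nu$ is simple.
\item[\upshape(iv)] $L(\lambda+\nu)$ is a direct summand of $L(\lambda)\otimes L(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight $\lambda+\nu$ has multiplicity one in $L(\lambda)\otimes L(\nu)$. By Frobenius reciprocity, multiplication is therefore the only map $L(\lambda)\otimes L(\nu)\to V(\lambda+\nu)$ up to a scalar. This shows (i) $\Leftrightarrow$ (ii). Contravariant duality fixes simple modules and commutes with tensor products, which gives (ii) $\Leftrightarrow$ (iii). If these hold, the composition $L(\lambda+\nu)\to L(\lambda)\otimes L(\nu)\to L(\lambda+\nu)$ is nonzero on the highest weight line, whence (iv). Finally, (iv) implies (ii).
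\end{proof}

\begin{definition}
The pair $(\lambda,\nu)$ is split if it satisfies the conditions of Lemma \ref{lem-split}.
\end{definition}

This notion is unchanged if we replace $H$ by the simply connected cover of its derived group. A pair is split if $L(\lambda)\otimes L(\nu)$ is simple, for example if $\lambda=0$ or $\nu=0$.

\begin{lemma}\label{lem-levi}
If $(\lambda,\nu)$ is split, then it is split for every standard Levi subgroup of $H$. Furthermore, for each simple root $\beta$, there is no carry when adding $\langle\lambda,\beta^\vee\rangle$ and $\langle\nu,\beta^\vee\rangle$ in base $p$.
\end{lemma}

\begin{proof}
For the first assertion, restrict a surjection $L(\lambda)\otimes L(\nu)\to L(\lambda+\nu)$ to the weights in $\lambda+\nu-\mathbb NJ$ and use (R1). For the second, we may thus assume $H=\SL_2$. Then $L(x)$ is spanned by the $x$-th powers of the linear forms in two variables $X_1,X_2$. The element $X_1^xX_2^y$ of $L(x)\cdot L(y)$ lies in $L(x+y)$ only if $p\nmid\binom{x+y}{x}$. We conclude by Kummer's theorem.
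\end{proof}

\subsection{Reduction to restricted weights}

\begin{proposition}\label{prop-digits}
Let $H$ be semisimple and simply connected. Write $\lambda=\sum p^r\lambda_r$ and $\nu=\sum p^r\nu_r$, with $\lambda_r,\nu_r$ $p$-restricted. Then $(\lambda,\nu)$ is split if and only if every $(\lambda_r,\nu_r)$ is split.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-levi}, either condition implies that all $\lambda_r+\nu_r$ are $p$-restricted, so we assume this. Consider the $H$-module
\[
S=\Hom_{H_1}\bigl(L(\lambda_0)\otimes L(\nu_0),L(\lambda_0+\nu_0)\bigr).
\]
A nonzero element of $S$ of weight $\gamma$ is surjective by (R2). Hence $\lambda_0+\nu_0-\gamma$ is a weight of $L(\lambda_0)\otimes L(\nu_0)$, so $\gamma\geq0$. Since $w_0\gamma$ is also a weight of $S$, we get $\gamma=0$. Thus $H$ acts trivially on $S$.

Write $\lambda=\lambda_0+p\tilde\lambda$ and $\nu=\nu_0+p\tilde\nu$. Using (R2), and taking invariants first under $H_1$ and then under $H$, we find
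\[
\Hom_H\bigl(L(\lambda)\otimes L(\nu),L(\lambda+\nu)\bigr)\simeq S\otimes\Hom_H\bigl(L(\tilde\lambda)\otimes L(\tilde\nu),L(\tilde\lambda+\tilde\nu)\bigr).
\]
As $S=S^H$ is nonzero exactly when $(\lambda_0,\nu_0)$ is split, the result follows by induction.
\end{proof}

\section{Primitiveness of Schubert sections}

\subsection{The span of a Schubert section}

\begin{theorem}\label{thm-span}
For any dominant character $\chi$, one has $\Span(\Ha_\chi)=L_I(\chi)\cdot L_I(q\chi^*)$.
\end{theorem}

\begin{proof}
Let $V$ be the simple $G_k$-module of highest weight $\chi$. Let $p_\chi\in V^\vee$ and $v_{\rm low}\in V$ be lowest weight vectors. They are $B$-eigenvectors of weights $-\chi$ and $w_0\chi$, so we may take $h_\chi(g)=p_\chi(gv_{\rm low})$. The vector $v_z=zv_{\rm low}$ is a ${}^zB$-eigenvector of weight $\sigma(w_{0,I})\chi$. For $v\in V$ and $\phi\in V^\vee$, define functions on $L$ by
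\[
f_v(x)=p_\chi(x^{-1}v),\qquad f'_\phi(x)=\phi(\varphi(x)v_z).
\]
The map $v\mapsto f_v$ is a nonzero $L$-equivariant map $V\to V_I(\chi)$. It factors through the dual of $(V^\vee)^{\Ru(P)}$, because this space contains the $L$-orbit of $p_\chi$. By (R1), its image is simple, hence equal to $L_I(\chi)$.

Next, we have $\varphi(B\cap L)\subset{}^zB$ and $(\sigma(w_{0,I})\chi)\circ\varphi=-q\chi^*$. So $\phi\mapsto f'_\phi$ is a nonzero $L$-equivariant map $V^\vee\to V_I(q\chi^*)$, where $L$ acts on $V^\vee$ through $\varphi$. Since $\Ru(Q)\subset\Ru({}^zB)$, it factors through the dual of $V^{\Ru(Q)}$. This space is simple for $M$ by (R1), hence also for $L$, because $\varphi$ is surjective. Thus the image is $L_I(q\chi^*)$.

Now consider the linear map $\Theta$ which sends $u\in\End(V)$ to the function $x\mapsto p_\chi(x^{-1}u\varphi(x)v_z)$. It sends the rank one operator $v\otimes\phi$ to $f_vf'_\phi$, so its image is $L_I(\chi)\cdot L_I(q\chi^*)$. By \eqref{eq-Ha}, we have $\Theta(g)=\Ha_\chi(g)$ for $g\in G(k)$. Since $G(k)$ spans $\End(V)$ by Burnside's theorem, the result follows.
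\end{proof}

\subsection{The criterion}

Define the weights $\chi_r$ and $\chi_r^*$ as in the introduction.

\begin{theorem}\label{thm-crit}
The section $\Ha_\chi$ is primitive if and only if $(\chi_{r+e},\chi_r^*)$ is split for all $r\geq0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-span}, $\Ha_\chi$ is primitive if and only if $(\chi,q\chi^*)$ is split for $L$. The digits of $q\chi^*$ are $e$ zeros followed by $\chi_0^*,\chi_1^*,\dots$, so we conclude by Proposition \ref{prop-digits}.
\end{proof}

\begin{corollary}\label{cor-exist}\
\begin{enumerate}
\item[\upshape(1)] If $\langle\chi,\beta^\vee\rangle<q$ for all $\beta\in I$, then $\Ha_\chi$ is primitive.
\item[\upshape(2)] Every partial Hasse invariant of multiplicity at most $q$ is primitive.
\item[\upshape(3)] Any union of closures of codimension one flag strata is the vanishing locus of a primitive Schubert section. In particular, every $\alpha\in\Delta$ admits a primitive partial Hasse invariant.
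\end{enumerate}
\end{corollary}

\begin{proof}
In (1), we have $\chi_{r+e}=0$ for all $r$. Call an integer $m=\sum m_rp^r$ \emph{sparse} if its digits satisfy $m_rm_{r+e}=0$ for all $r$. Suppose that $m$ is sparse and $\langle\chi,\beta^\vee\rangle\in\{0,m\}$ for all $\beta\in\Delta$. Then also $\langle\chi^*,\beta^\vee\rangle\in\{0,m\}$ for $\beta\in I$. Hence for each $r$, one of $\chi_{r+e}$ and $\chi_r^*$ is zero, and $\Ha_\chi$ is primitive. Every $m\leq q$ is sparse, which proves (2).

Choose $N\geq1$ such that the image of the map $X^*(T)\to\ZZ^\Delta$ given by the simple coroots contains $N\ZZ^\Delta$. For (3), it suffices to find a positive sparse multiple of $N$. Write $N=p^uN'$ with $p\nmid N'$, and choose $d\geq2$ with $q^d\equiv1\pmod{N'}$. Then $p^u\sum_{l=0}^{N'-1}q^{dl}$ is such a multiple.
\end{proof}

\section{Multiples of fundamental weights in type A}

\subsection{Statement}

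This section does not involve $G$-zips. Put $V=k^n$ and $H=\GL(V)$, and let $\omega_l=\epsilon_1+\dots+\epsilon_l$ be the fundamental weights. Fix $1\leq j\leq i<n$ and $1\leq a,b<p$. Put
\[
c=i-j,\quad t=\min(j,n-i),\quad \lambda=a\omega_i,\quad \nu=b\omega_j,\quad \eta=\lambda+\nu,
\]
and $a^+=\max(a,b)$, $a^-=\min(a,b)$. Let $\Mcal=L(\lambda)\otimes L(\nu)$, and let $\Ncal\subset\Mcal$ be the submodule generated by $v_\lambda\otimes v_\nu$.

\begin{theorem}\label{thm-A}
The pair $(a\omega_i,b\omega_j)$ is split if and only if $(a,b)$ is $(c,t)$-good.
\end{theorem}

We call the case where $a=b$ and $p\mid a+c$ \emph{exceptional}, and the other case \emph{generic}. They are treated in \S\ref{sec-exc} and \S\ref{sec-gen} respectively.

\subsection{Skew Howe duality}

Put $A=k^a$. Let $\Ccal$ be the quotient of the category of tilting $\GL(A)$-modules by the negligible morphisms, i.e.\ those $f$ such that $\mathrm{tr}(fg)=0$ for all $g$. Call a dominant weight $\xi\in\ZZ^a$ \emph{$a$-admissible} if $\xi_1-\xi_a\leq p-a$. Write $\xi'$ for the transpose of a partition $\xi$. We use three known facts.
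\begin{itemize}
\item[(V1)] (\cite{GM}; see also \cite[\S\S1--2]{BEEO}) The category $\Ccal$ is a semisimple symmetric tensor category. Its simple objects $[\xi]$ are the indecomposable tilting modules of $a$-admissible highest weight $\xi$, and these are simple $\GL(A)$-modules. The product $\bigwedge^rA\otimes[\xi]$ is given by the Pieri rule, with the non-admissible terms omitted.
\item[(V2)] (\cite[\S3]{Don}, \cite{MP}) For any finite-dimensional vector space $V$, the $\GL(A)$-module $\bigwedge(V\otimes A)$ is tilting. The $\GL(V)$-module $\Hom_\Ccal([\xi],\bigwedge(V\otimes A))$ is $L(\xi')$ if $\xi$ is a partition with $\xi_1\leq\dim V$, and is zero otherwise.
\item[(V3)] (\cite{Mat}) The $\Sfr_r$-module $\Hom_\Ccal([\xi],A^{\otimes r})$ is the simple module $D^\xi$ if $\xi$ is a partition of $r$, and is zero otherwise. By the classification of the blocks of $\Sfr_r$, the module $D^\xi$ is projective only if $\xi$ is a $p$-core.
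\end{itemize}

The numbers $\xi_l+a-l$ attached to an admissible $\xi$ lie in a set of $p$ consecutive integers, so they are distinct modulo $p$. Adding $p$ to the smallest of them defines a permutation of the admissible weights. This permutation commutes with the Pieri rule. Since the $\bigwedge^rA$ and $\dt^{-1}$ generate the Grothendieck ring, it is given by tensoring with an invertible object $\psi$, namely $\psi=[(p-a+1,1^{a-1})]$. This standard description gives the following.
\begin{itemize}
\item[(V4)] One has $\psi^a=\dt^p$. Two admissible weights have the same set $\{\xi_l+a-l\bmod p\}$ if and only if they differ by a power of $\psi$. For $0\leq x\leq p-a$, the highest weight of $\dt^x\psi^s$ is a partition if and only if $s\geq0$. It then has size $ax+ps$, and it is a $p$-core only if $s=0$.
\end{itemize}

For $\xi\in\ZZ^a$, put $d-\xi=(d-\xi_a,\dots,d-\xi_1)$. The object $[\xi]\otimes[\zeta]$ contains $\dt^d$ once if $\zeta=d-\xi$, and does not contain it otherwise. Applying (V2) to $V_1$, $V_2$ and $V_1\oplus V_2$, we obtain the branching rule
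\begin{equation}\label{eq-branch}
L(a\omega_d)|_{\GL(V_1)\times\GL(V_2)}=\bigoplus_\xi L(\xi')\otimes L((d-\xi)').
\end{equation}
Here $\xi$ runs over the $a$-admissible weights such that $\xi$ and $d-\xi$ are partitions with first parts at most $\dim V_1$ and $\dim V_2$ respectively.

Let $\Pcal_a$ be the set of $a$-admissible partitions $\kappa\in\ZZ^a$ with $\kappa_1\leq t$. For such $\kappa$, put
\[
\gamma_\kappa=\sum_{l=1}^t\kappa'_l\,(\epsilon_{i+l}-\epsilon_{j+1-l}).
\]

\begin{lemma}\label{lem-max}\
\begin{enumerate}
\item[\upshape(1)] Every maximal vector of $\Mcal$ has weight $\eta+\gamma_\kappa$ for a partition $\kappa\in\Pcal_a\cap\Pcal_b$. It is determined by its weight up to a scalar.
\item[\upshape(2)] One has $\dim\End_H(\Mcal)\leq|\Pcal_b|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H^{(l)}=\GL_l\times\GL_{n-l}$. Write $\xi=j-\kappa$ in \eqref{eq-branch}. We find that $L(\nu)|_{H^{(i)}}$ is the direct sum of the simple modules of highest weights $\nu+\gamma_\kappa$ for $\kappa\in\Pcal_b$. Likewise, $L(\lambda)|_{H^{(j)}}$ is the direct sum of those of highest weights $\lambda+\gamma_\kappa$ for $\kappa\in\Pcal_a$. Let $p_\lambda\in L(\lambda)^\vee$ be a lowest weight vector. Both $p_\lambda$ and $v_\lambda$ are eigenvectors for $H^{(i)}$. Let $U^+$ and $U^-$ be the upper and lower unitriangular subgroups of $H$.

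A maximal vector $u\in\Mcal$ is a $U^+$-equivariant map $L(\lambda)^\vee\to L(\nu)$. Since $p_\lambda$ generates $L(\lambda)^\vee$ under $U^+$, the vector $u(p_\lambda)$ is nonzero and determines $u$. It is maximal for $H^{(i)}$. So $u$ has weight $\eta+\gamma_\kappa$ with $\kappa\in\Pcal_b$, and is unique up to a scalar. Exchanging the two factors gives $\kappa\in\Pcal_a$.

For (2), send $\phi\in\End_H(\Mcal)$ to the $H^{(i)}$-endomorphism $y\mapsto(p_\lambda\otimes1)\phi(v_\lambda\otimes y)$ of $L(\nu)$. Suppose that it vanishes. As $U^-$ fixes $p_\lambda$ and $U^-v_\lambda$ spans $L(\lambda)$, we get $(p_\lambda\otimes1)\phi=0$. As $Hp_\lambda$ spans $L(\lambda)^\vee$, we get $\phi=0$. Thus $\End_H(\Mcal)$ embeds in $\End_{H^{(i)}}(L(\nu))$, which has dimension $|\Pcal_b|$.
\end{proof}

\subsection{The generic case}\label{sec-gen}

Put $t^*=\min(t,p-a^+)$. The integers in the interval of (G) are the numbers
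\begin{equation}\label{eq-int}
a+b+c+l-r,\qquad 1\leq l\leq t^*,\quad 1\leq r\leq a^-.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-A} in the generic case]
Assume that $(a,b)$ is good. We claim that any $\kappa\in\Pcal_a\cap\Pcal_b$ satisfies $\kappa_1\leq t^*$. It has at most $a^-$ rows, so if $a\neq b$, the claim follows from $a^+$-admissibility. If $a=b$, then $t<p-a$. Indeed, the interval would otherwise be $[a+c+1,a+c+p-1]$, which contains a multiple of $p$ since $p\nmid a+c$. This proves the claim.

Suppose that $\Ncal$ is not simple. Then it contains a maximal vector of weight $\eta+\gamma_\kappa$ with $\kappa\neq0$. The box of $\kappa$ in row $r$ and column $l$ corresponds to adding to $\eta$ the box $(i+l,r)$ and removing the box $(j+1-l,\,a+b+1-r)$. One added box has residue $-i$. By (R4), so does one of the removed boxes. Hence $p\mid a+b+c+l-r$ for some box $(r,l)$ of $\kappa$, which contradicts goodness. So $(\lambda,\nu)$ is split.

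Conversely, assume that one of the numbers \eqref{eq-int} is divisible by $p$. By Lemma \ref{lem-levi}, it suffices to show that the pair is not split for the Levi subgroup with simple roots $\alpha_{j-l+1},\dots,\alpha_{i+l-1}$. Hence we may assume $j=n-i=l$. Since $a^++l\leq p$, the rectangles $(a^l)$ and $(b^l)$ are $p$-cores. By (R4) and the diagram automorphism, $V(\lambda)$ and $V(\nu)$ are simple. By (R3), it remains to show that $V(\eta)$ is not simple.

Put $y_s=\eta_s-s$ and $x=l+r-1$. Then $y_1-y_n=a+b+c+2l-1\equiv x\pmod p$, and $l\leq x<l+a^-\leq p$. On the other hand, each difference $y_1-y_s$ or $y_s-y_n$ is either less than $l$ or at least $l+a^-$. We conclude by (R5).
\end{proof}

\subsection{An action of $\SL_2$}

From now on, assume that $a=b$ and $p\mid a+c$. Define $\ell$ and $\tau$ as in (E), and put $d=i+j$ and $\delta=a(p-a)$. We have $\ell\geq1$ and
\begin{equation}\label{eq-ell}
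\dt^c=\dt^{p-a}\psi^{\ell-1},\qquad ac=\delta+p(\ell-1).
\end{equation}
Write $X=A\otimes k^2=A_1\oplus A_2$, and put
\[
K=\GL(A_1)\times\GL(A_2),\qquad \nfr=A_1\otimes A_2^\vee\subset\mathfrak{gl}(X),\qquad \Fcal={\textstyle\bigwedge^{ad}}(V\otimes X).
\]
Let $\Ccal^2=\Ccal\boxtimes\Ccal$ be the category of tilting $K$-modules modulo negligible morphisms. Restriction to the diagonal $\GL(A)$ induces the functor $\Ccal^2\to\Ccal$, $[\xi]\boxtimes[\zeta]\mapsto[\xi]\otimes[\zeta]$. Define
\[
Z=\Hom_\Ccal(\dt^d,\Fcal)=\bigoplus_\xi Z_\xi,\qquad Z_\xi=\Hom_{\Ccal^2}([\xi]\boxtimes[d-\xi],\Fcal).
\]
The group $\GL(V\otimes k^2)$ acts on $Z$, and the above decomposition is \eqref{eq-branch} for $V_1=V_2=V$. In particular, $Z_{(i^a)}=\Mcal$, and $H\times\SL_2$ acts on $Z$. The diagonal torus of $\SL_2$ acts on $Z_\xi$ with weight $2|\xi|-ad$. The element $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ exchanges $Z_\xi$ and $Z_{d-\xi}$. The matrices $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ act by $\sum x^r\sE^{(r)}$ and $\sum x^r\sF^{(r)}$, where $\sE=\sE^{(1)}\in\nfr$ is the identity map $A_2\to A_1$.

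Give $\Fcal$ the symmetric form for which the monomials are orthonormal. Then $Z$ is the quotient of the $\dt^d$-eigenspace of $\GL(A)$ in $\Fcal$ by the radical of the form on this eigenspace. So $Z$ has a nondegenerate form for which the adjoint of a matrix is its transpose. The $Z_\xi$ are mutually orthogonal, being non-isomorphic simple modules for $\GL(V)\times\GL(V)$.

Let $e_{uv}$ be the matrix units of $\mathfrak{gl}(X)$, and consider the Gelfand invariants
\[
C_r=\sum e_{u_1u_2}e_{u_2u_3}\cdots e_{u_ru_1}\in U(\mathfrak{gl}(X)),\qquad C_0=2a.
\]
They act on $\Fcal$ by self-adjoint operators commuting with $H\times\GL(X)$. On a highest weight vector of weight $\gamma\in\ZZ^{2a}$, they act by scalars $C_r(\gamma)$ given by the Perelomov--Popov formula (\cite[\S7.1]{Mol})
\[
1-\sum_{r\geq0}C_r(\gamma)x^{-r-1}=\prod_{u=1}^{2a}\frac{x-y_u-1}{x-y_u},\qquad y_u=\gamma_u+2a-u.
\]
This identity holds over $\ZZ$, hence in $k$. If $n_y$ of the $y_u$ are congruent to $y\in\FF_p$, the right hand side has order $n_{y-1}-n_y$ at $y$. Since $\sum n_y=2a$, knowing the $C_r(\gamma)\in k$ is equivalent to knowing the multiset $\{y_u\bmod p\}$.

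Let $\Fcal^0\subset\Fcal$ and $Z^0\subset Z$ be the joint generalized eigenspaces of the $C_r$ for the values $C_r(i^a,j^a)$. For $s\in\ZZ$, put
\[
\theta_s=\dt^i\psi^s\boxtimes\dt^j\psi^{-s},\qquad Y_s=\Hom_{\Ccal^2}(\theta_s,\Fcal^0),\qquad Y=\bigoplus_sY_s\subset Z^0.
\]
The space $Y$ is an orthogonal direct summand of $Z$. Let $\pr_Y$ be the orthogonal projection onto it. The diagonal torus of $\SL_2$ has weight $ac+2ps$ on $Y_s$. We also have $wY_s=\Hom_{\Ccal^2}(\theta_s^w,\Fcal^0)$, where $\theta^w_s$ is obtained from $\theta_s$ by exchanging the two factors.

Let $m_r\colon\nfr^{\otimes r}\otimes\Fcal\to\Fcal$ be the iterated action of $\nfr$. We say that a morphism $f\colon\theta\to\Fcal$ of $\Ccal^2$ is \emph{killed by $\nfr$} if $m_1\circ(1\otimes f)=0$ in $\Ccal^2$.

\begin{lemma}\label{lem-central}
Let $\theta=[\xi]\boxtimes[\zeta]$, and let $f\colon\theta\to\Fcal$ be nonzero and killed by $\nfr$. Then $C_rf=C_r(\xi,\zeta)f$ for all $r$. Furthermore, $f$ factors through $\Fcal^0$ if and only if $\theta=\theta_s$ for some $s$.
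\end{lemma}

\begin{proof}
The element $C_r$ is the image of a $K$-invariant element of the tensor algebra $T(\mathfrak{gl}(X))$. Decompose it according to $\mathfrak{gl}(X)=\nfr^-\oplus\mathrm{Lie}(K)\oplus\nfr$, and move the factors $\nfr$ to the right using the commutation relations. Each step is $K$-equivariant. An invariant tensor with no factor $\nfr$ has no factor $\nfr^-$, by the action of the center of $K$. Hence $C_r=C'+C''$, where $C'\in U(\mathrm{Lie}(K))^K$ and $C''$ is the image of a $K$-invariant element of $T(\mathfrak{gl}(X))\otimes\nfr$.

The operator $C''$ factors $K$-equivariantly through the action map $\Fcal\to\nfr^\vee\otimes\Fcal$, so $C''f=0$. The operator $C'$ commutes with all $K$-equivariant maps and acts on the simple module $\theta$ by a scalar. Evaluating $C_r$ on the parabolic Verma module induced from $\theta$ shows that this scalar is $C_r(\xi,\zeta)$.

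Since $i+a\equiv j\pmod p$, the multiset attached to $(i^a,j^a)$ consists of $j,\dots,j+a-1$, each taken twice. The $a$ numbers $y_u$ coming from $\xi$ are distinct modulo $p$, and so are those coming from $\zeta$. By (V4), $(\xi,\zeta)$ gives the same multiset if and only if $[\xi]=\dt^i\psi^s$ and $[\zeta]=\dt^j\psi^{s'}$ for some $s,s'$. Finally, $|\xi|+|\zeta|=ad$ forces $s'=-s$.
\end{proof}

\begin{lemma}\label{lem-norm}\
\begin{enumerate}
\item[\upshape(1)] There is a $K$-equivariant map $\tilde m_r\colon\nfr^{\otimes r}\otimes\Fcal\to\Fcal$ such that $m_r=\sum_{g\in\Sfr_r}\tilde m_r\circ(g\otimes1)$ and $\sE^{(r)}=\tilde m_r(\sE^{\otimes r}\otimes-)$.
\item[\upshape(2)] Let $\theta\in\Ccal^2$ be invertible and $\theta'=([\kappa]\boxtimes[\kappa]^\vee)\otimes\theta$. For $f\colon\theta\to\Fcal$ and $f'\colon\Fcal\to\theta'$, the morphisms $f'm_r(1\otimes f)$ span a space of dimension at most one. They all vanish unless $\kappa$ is a $p$-core of size $r$.
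\end{enumerate}
\end{lemma}

\begin{proof}
View $\Fcal$ inside $(\bigwedge X)^{\otimes n}$, and let $x^{[l]}$ be the action of $x\in\nfr$ on the $l$-th factor. These operators commute with each other. A product of more than $a$ of them with the same $l$ is zero, since each one lowers the degree in $A_2$. Put
\[
\tilde m_r(x_1\otimes\dots\otimes x_r\otimes-)=\sum_{l_1\leq\dots\leq l_r}\frac{x_1^{[l_1]}\cdots x_r^{[l_r]}}{r_1!\cdots r_n!},
\]
where $r_l$ is the number of indices equal to $l$, and we only keep the terms with all $r_l\leq a$. This makes sense because $a<p$, and it satisfies (1).

By (V3), the $\Sfr_r$-module $\Hom_{\Ccal^2}(\nfr^{\otimes r}\otimes\theta,\theta')$ is zero unless $\kappa$ is a partition of $r$, in which case it is $\End_k(D^\kappa)$. By (1), the element $f'm_r(1\otimes f)$ has the form $\sum_{g\in\Sfr_r}g\phi g^{-1}$. It is a scalar by Schur's lemma. If it is nonzero, then $D^\kappa$ is projective by Higman's criterion, so $\kappa$ is a $p$-core.
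\end{proof}

Let $B_2^+$ and $B_2^-$ be the upper and lower triangular subgroups of $\SL_2$.

\begin{lemma}\label{lem-Y}\
\begin{enumerate}
\item[\upshape(1)] The space $Y$ is stable by $B_2^+$, and $Y^\perp$ is stable by $B_2^-$.
\item[\upshape(2)] One has $\dim Y_s=\dim Y_{1-\ell-s}$ for all $s$.
\item[\upshape(3)] One has $\pr_Y\sE^{(r)}wY=0$ for $r<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\colon\theta\to\Fcal^0$ be nonzero, where $\theta=\theta_s$ or $\theta=\theta_s^w$. Let $r\geq0$ be maximal such that $m_r(1\otimes f)\neq0$. The image of this morphism is killed by $\nfr$. By Lemma \ref{lem-central}, there are $s'$ and $f'\colon\Fcal^0\to\theta_{s'}$ with $f'm_r(1\otimes f)\neq0$. We apply Lemma \ref{lem-norm}(2) and (V4) in both cases.

If $\theta=\theta_s$, then $[\kappa]=\psi^{s'-s}$. So $s'=s$ and $r=0$, which means that $f$ is killed by $\nfr$. Together with Lemma \ref{lem-central}, this shows that the kernel of $\Fcal^0\to\nfr^\vee\otimes\Fcal^0$ in $\Ccal^2$ is the sum of the $\theta_s$-isotypic components. Restricting to $\Ccal$, we see that $Y$ is the kernel of
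\[
Z^0\longrightarrow\Hom_\Ccal(\dt^d,\nfr^\vee\otimes\Fcal^0).
\]
The operators $\sE^{(r)}$ commute with $\nfr$, so they preserve this kernel. Hence $Y$ is stable by $B_2^+$, and (1) follows by transposition.

If $\theta=\theta_s^w$, then $[\kappa]=\dt^{p-a}\psi^{\ell-1+s+s'}$ by \eqref{eq-ell}. So $s'=1-\ell-s$ and $r=\delta$. Thus $(f,f')\mapsto f'm_\delta(1\otimes f)$ is a bilinear form on $wY_s\times\Hom_{\Ccal^2}(\Fcal^0,\theta_{1-\ell-s})$ with trivial left kernel. Therefore $\dim Y_s\leq\dim Y_{1-\ell-s}$ for all $s$, which gives (2).

Finally, by Lemma \ref{lem-norm}(1), the component $wY_s\to Y_{s'}$ of $\sE^{(r)}$ vanishes unless $\theta_{s'}$ occurs in $\nfr^{\otimes r}\otimes\theta_s^w$. In that case, $\dt^{p-a}\psi^{\ell-1+s+s'}$ occurs in $A^{\otimes r}$, so $r\geq\delta$ by (V4).
\end{proof}

\begin{proposition}\label{prop-SL2}
There is a representation of $\SL_2$ on $Y$ in which $Y_s$ has weight $\ell-1+2s$, and in which the divided powers act by $\tilde\sE^{(r)}=\sE^{(pr)}$ and $\tilde\sF^{(r)}=\pr_Y\sF^{(pr)}$. Furthermore, $\sE^{(r)}Y=0$ if $p\nmid r$.
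\end{proposition}

\begin{proof}
For $g=(g_{uv})\in\SL_2$ with $g_{11}\neq0$, put
\[
\rho(g)=g_{11}^{-\delta}\,\pr_Y\circ\, g|_Y\in\End(Y).
\]
On the open set $g_{21}\neq0$, write $g=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)wg^+$ with $g^+\in B_2^+$. Then $g_{11}=xg^+_{11}$, and $\pr_Y\circ\, g|_Y$ is divisible by $x^\delta$ by Lemma \ref{lem-Y}(1),(3). Hence $\rho$ extends to a regular map on $\SL_2$. By Lemma \ref{lem-Y}(1), it satisfies
\[
\rho(1)=1,\qquad\rho(g^-gg^+)=\rho(g^-)\rho(g)\rho(g^+)\quad\text{for }g^\pm\in B_2^\pm.
\]
By \eqref{eq-ell}, the torus acts on $Y_s$ through $\rho$ with weight $p(\ell-1+2s)$.

We show that $\rho$ is a homomorphism. Let $\widehat Y$ be the space of regular maps $f\colon\SL_2\to Y$ with $f(g^-g)=\rho(g^-)f(g)$, on which $\SL_2$ acts by right translation. The map $y\mapsto\rho(\cdot)y$ is a $B_2^+$-equivariant embedding $Y\to\widehat Y$. By Lemma \ref{lem-Y}(2), the weights of $Y$ have sum zero. So $B_2^+$ acts trivially on the line $\bigwedge^{\dim Y}Y\subset\bigwedge^{\dim Y}\widehat Y$. A vector fixed by a Borel subgroup is fixed by the whole group. Hence $Y$ is stable by $\SL_2$ in $\widehat Y$. In other words, given $g'$ and $y$, there is $y'\in Y$ with $\rho(gg')y=\rho(g)y'$ for all $g$. Taking $g=1$ gives $y'=\rho(g')y$, as required.

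The weights of $\rho$ are divisible by $p$ and congruent to each other modulo $2p$. So $\sE^{(r)}$ and $\pr_Y\sF^{(r)}$ vanish on $Y$ for $p\nmid r$, and the Lie algebra acts trivially. Thus $\rho$ is the Frobenius twist of a representation with the stated properties.
\end{proof}

\subsection{The exceptional case}\label{sec-exc}

For $\kappa\in\Pcal_a$, let $\pr_\kappa$ be the projection of $Z$ onto $Z_{(i^a)+\kappa}$, so that $\pr_0$ is the projection onto $\Mcal$. Let $v_\kappa\in Z_{(i^a)+\kappa}$ be the tensor product of the two highest weight vectors. It spans the highest weight space of $H$ in this summand, and has weight $\eta+\gamma_\kappa$. Define
\[
u_\kappa=\pr_0\sF^{(|\kappa|)}v_\kappa\in\Mcal,\qquad \Phi_\kappa=\pr_0\sF^{(|\kappa|)}\pr_\kappa\sE^{(|\kappa|)}\in\End_H(\Mcal).
\]

\begin{lemma}\label{lem-u}\
\begin{enumerate}
\item[\upshape(1)] The vector $v_\kappa$ is killed by $\nfr$ and by all $\sE^{(r)}$ with $r>0$.
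\item[\upshape(2)] The vector $u_\kappa$ is a maximal vector of weight $\eta+\gamma_\kappa$. Each of $u_\kappa$ and $v_\kappa$ lies in $Z^0$ if and only if $[\kappa]=\psi^s$ for some $s$. The values of $s$ which occur are $0,\dots,\tau$.
\item[\upshape(3)] The $\Phi_\kappa$ form a basis of $\End_H(\Mcal)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first $j$ coordinates of $\eta+\gamma_\kappa$ have sum $2aj-|\kappa|$. For a weight of $L(\xi')\otimes L(\zeta')$, where $\xi$ has at most $a$ rows, this sum is at most $aj+|\zeta|$. The operators in (1) commute with $H$ and decrease $|\zeta|$, which equals $aj-|\kappa|$ for $v_\kappa$. This proves (1).

Let $\sF_l$ be the root vector of $\GL(V\oplus V)$ sending the $l$-th basis vector of the first copy of $V$ to that of the second. Then $\sF^{(r)}$ is the sum of the products $\prod_l\sF_l^{(r_l)}$ with $\sum r_l=r$. The component of $\sF^{(|\kappa|)}v_\kappa$ of weight $\lambda$ for the first copy of $\GL(V)$ is $\prod_{l\geq1}\sF_{i+l}^{(\kappa'_l)}v_\kappa$. For the subgroup $\GL_2$ attached to $\sF_{i+l}$, the vector $v_\kappa$ has weight $(\kappa_l',0)$ in a polynomial representation. So this component is a translate of $v_\kappa$ by a signed permutation matrix, and is nonzero. It lies in $\Mcal$, because $\lambda$ is a weight of $L(\xi')$ with $\xi'_1\leq a$ only if $\xi'=\lambda$. Hence $u_\kappa\neq0$, and it is maximal because $v_\kappa$ is.

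By (1) and Lemma \ref{lem-central}, $v_\kappa$ is an eigenvector of the $C_r$, and lies in $Z^0$ if and only if $[\kappa]$ is a power of $\psi$. The vector $u_\kappa$ has the same eigenvalues. If $s=ax+y$ with $x\geq0$ and $1\leq y\leq a$, the partition of $\psi^s$ has first part $px+p-a+y$. This is at most $t$ exactly when $s\leq\tau$. This proves (2).

Choose $x\in\Mcal$ of weight $\eta+\gamma_\kappa$ which is not orthogonal to $u_\kappa$. By adjunction, $\pr_\kappa\sE^{(|\kappa|)}x$ is a nonzero multiple of $v_\kappa$, so $\Phi_\kappa x\neq0$. On the other hand, $\Phi_\kappa$ kills each weight space whose weight is not $\leq\eta+\gamma_\kappa$. Considering a maximal $\gamma_\kappa$ in a linear relation, we see that the $\Phi_\kappa$ are linearly independent. Now (3) follows from Lemma \ref{lem-max}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A} in the exceptional case]
Put $N=p^{v_p(\ell)+1}$, and let $s_0$ be the integer with $0<s_0<N$ and $N\mid\ell+s_0$. We must show that $(\lambda,\nu)$ is split if and only if $\tau<s_0$. If $[\kappa]=\psi^s$ with $0\leq s\leq\tau$, then $v_\kappa\in Y_s$ is a maximal vector of weight $\ell-1+2s$ for the representation of Proposition \ref{prop-SL2}, and $u_\kappa=\tilde\sF^{(s)}v_\kappa$.

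Assume that the pair is not split. Then $\Ncal$ contains a maximal vector of weight different from $\eta$. By Lemma \ref{lem-max}(1), it is a multiple of $u_\kappa$ for some $\kappa\neq0$. The module $\Ncal$ is generated by $v_0$, so it lies in $Z^0$ and is killed by the $\sE^{(r)}$ with $r>0$. Hence $[\kappa]=\psi^s$ with $1\leq s\leq\tau$, and $u_\kappa$ is a maximal vector of weight $\ell-1$ in the $\SL_2$-submodule of $Y$ generated by $v_\kappa$. By (R6), we have $N\mid s$ or $N\mid\ell+s$. In both cases, $s_0\leq s\leq\tau$.

Conversely, assume $s_0\leq\tau$ and take $[\kappa]=\psi^{s_0}$. For $1\leq r\leq s_0$, we have
\[
\tilde\sE^{(r)}u_\kappa=\binom{\ell+s_0+r-1}{r}\tilde\sF^{(s_0-r)}v_\kappa=0
\]
by Lucas' theorem, since $N\mid\ell+s_0$ and $r<N$. For $r>s_0$, we have $\tilde\sE^{(r)}u_\kappa=0$ for reasons of weight. Thus $\sE^{(r)}u_\kappa=0$ for all $r>0$. Suppose that the pair is split, and let $\Phi\in\End_H(\Mcal)$ be a projector onto the simple module $\Ncal$. Expand $\Phi$ in the basis of Lemma \ref{lem-u}(3). All basis elements except $\Phi_0=1$ kill $v_0$ and $u_\kappa$. Since $\Phi v_0=v_0$, we get $\Phi u_\kappa=u_\kappa$. Then $\Ncal\simeq L(\eta)$ contains a maximal vector of weight different from $\eta$, which is impossible.
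\end{proof}

\section{Consequences}

\subsection{Classification of primitive partial Hasse invariants}

We return to a pair $(G,\mu)$. Recall that $\alpha^*=-w_{0,I}(\sigma^{-1}\alpha)$. If $\sigma^{-1}\alpha\in I$, then $\alpha^*$ is a simple root in the same connected component of $I$.

\begin{theorem}\label{thm-class}
Let $f$ be a partial Hasse invariant for $\alpha$ of multiplicity $m=\sum m_rp^r$, with $0\leq m_r<p$. If no connected component of $I$ contains both $\alpha$ and $\sigma^{-1}\alpha$, then $f$ is primitive. Otherwise, let $J$ be this component.
\begin{enumerate}
\item[\upshape(1)] The section $f$ is primitive if and only if $(m_{r+e}\omega_\alpha,m_r\omega_{\alpha^*})$ is split for the simply connected group of type $J$, for all $r\geq0$.
\item[\upshape(2)] Assume that $J$ is of type $\mathrm A_{n-1}$ and $\{\alpha,\alpha^*\}=\{\alpha_i,\alpha_j\}$ with $j\leq i$. Then $f$ is primitive if and only if every pair $(m_r,m_{r+e})$ of nonzero digits is $(i-j,\min(j,n-i))$-good.
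\item[\upshape(3)] Assume that $J$ is not of type $\mathrm A$ and $p=2$. Then $f$ is primitive if and only if $m_rm_{r+e}=0$ for all $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f=\Ha_\chi$. We have $\chi_r=m_r\omega_\alpha$ if $\alpha\in I$, and $\chi_r=0$ otherwise. Similarly, $\chi^*_r=m_r\omega_{\alpha^*}$ if $\sigma^{-1}\alpha\in I$, and $\chi_r^*=0$ otherwise. If no component contains both roots, then $L(\chi_{r+e})\otimes L(\chi_r^*)$ is simple. So the first assertion and (1) follow from Theorem \ref{thm-crit}. Assertion (2) follows from Theorem \ref{thm-A}, since goodness is symmetric in $a$ and $b$.

For (3), we must show that $(\omega_\alpha,\omega_{\alpha^*})$ is not split. The component of $\Delta$ containing $J$ is stable by $\sigma$ and is not of type A. An automorphism of a connected Dynkin diagram which is not of type A fixes a vertex, so it moves each vertex by an even distance. Applying this to $\sigma$ and to $-w_{0,I}$, we see that the distance $c$ from $\alpha$ to $\alpha^*$ is even. It is zero if $J$ is not simply laced, as both automorphisms are then trivial. Hence the path from $\alpha$ to $\alpha^*$ is of type $\mathrm A_{c+1}$. The pair $(1,1)$ is not $(c,1)$-good, because the interval in (G) is $\{c+2\}$. We conclude by Theorem \ref{thm-A} and Lemma \ref{lem-levi}.
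\end{proof}

\section{Examples}\label{sec-ex}

In the first three examples, $\Ha_d$ is the partial Hasse invariant of multiplicity one for the $d$-th simple root. Its modular interpretation is given in \cite[\S8]{IK}.

\subsection{The symplectic case}

Let $G=\Sp(2n)$ and $L=\GL_n$. All powers of $\Ha_n$ are primitive. For $d<n$, we have $\alpha_d^*=\alpha_{n-d}$, so Theorem \ref{thm-class}(2) applies with $(c,t)=(|n-2d|,\min(d,n-d))$. For example, if $n=2d$, then
\[
\Ha_d^m\text{ is primitive}\iff m_r+m_{r+e}+d\leq p\ \text{ whenever }m_rm_{r+e}\neq0.
\]
For $n=2$, this says that there is no carry in the addition $m+qm$. It explains the non-primitive section $\Ha_1^{q^2-q+1}$ found in \cite[\S8.1.3]{IK}.

To illustrate case (E), take $q=3$, $n=2d+1$ and $m=8$. Then $a=b=2$, $c=1$, $\ell=1$ and $\tau=\lfloor2d/3\rfloor$. Hence $\Ha_d^8$ is primitive if and only if $d\leq2$.

\subsection{The unitary inert case}

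Let $G$ be a unitary group in $n=r+s$ variables and $L=\GL_r\times\GL_s$, with $r\geq s$. We have $\sigma\alpha_d=\alpha_{n-d}$. If $d\leq s$ or $d\geq r$, all powers of $\Ha_d$ are primitive. In particular, every partial Hasse invariant is primitive when $r-s\leq1$. If $s<d<r$, then $\alpha_d^*=\alpha_{d-s}$, and Theorem \ref{thm-class}(2) applies with $(c,t)=(s,\min(d-s,r-d))$.

\subsection{The unitary split case}

Let $G=\GL_{r+s}$ and $L=\GL_r\times\GL_s$. All powers of $\Ha_r$ are primitive. For $d<r$, we have $(c,t)=(|r-2d|,\min(d,r-d))$. For $d>r$, the same formula holds with $(r,d)$ replaced by $(s,d-r)$.

\subsection{An adjoint group}\label{sec-pgl}

Let $G=\PGL_{q+1}$ over $\FF_q$, and let $L$ be the image of $\GL_q\times\GL_1$. The weight $m\omega_1$ lies in the root lattice if and only if $q+1$ divides $m$. So the smallest multiplicity of a partial Hasse invariant for $\alpha_1$ is $q+1$, with digits $m_0=m_e=1$. Here $\alpha_1^*=\alpha_{q-1}$ and $(c,t)=(q-2,1)$. The interval in (G) is $\{q\}$, so this partial Hasse invariant is not primitive. Hence the bound in Theorem \ref{T1} is optimal for every $q$, and a primitive partial Hasse invariant cannot always be chosen of minimal multiplicity.

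\end{document}
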